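\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{qst}{Question}
\newtheorem{defn}{Definition}
\DeclareMathOperator{\rank}{rank}
\newcommand{\F}{\mathbb{F}_2}
\title{Bipartite Reducibility and Inequalities Between Homomorphism Counts Are Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A graph $H$ is bipartite reducible, or strongly GT, if
\[\hom(G,H)^2\leq\hom(G\times K_2,H)\]
for every graph $G$. This inequality is a standard route to proving that $K_{d,d}$ maximizes the number of $H$-colorings among $d$-regular graphs, and Sernau raised the problem of determining which $H$ satisfy it. We prove that this problem is undecidable. In particular, no effective list of criteria and graph operations produces all bipartite reducible graphs.

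Behind this is a general result. Lov\'asz proved that $\hom(G,A)=\hom(G,B)$ for all $G$ exactly when $A$ and $B$ are isomorphic. We show that no algorithm decides whether $\hom(G,A)\leq\hom(G,B)$ for all $G$, even when $A$ and $B$ are connected bipartite graphs with the same degree sequence.
\end{abstract}

\section{Introduction}

Write $\hom(G,H)$ for the number of maps $V(G)\to V(H)$ that send edges to edges. (Our graphs are finite, may have loops, and have no multiple edges.) Extending work of Kahn \cite{Kahn}, Galvin and Tetali \cite{GT} proved that
\begin{equation}\label{GTbound}
\hom(G,H)\leq\hom(K_{d,d},H)^{\frac{n}{2d}}
\end{equation}
for every $H$ and every bipartite $d$-regular $G$ on $n$ vertices. For non-bipartite $G$ the bound may fail, and much of the later work has been an effort to identify the targets $H$ for which it survives. Zhao \cite{Zhao10,Zhao11} observed that the following property is enough, since \eqref{GTbound} can be applied to the bipartite double cover $G\times K_2$.

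\begin{defn}
A graph $H$ is bipartite reducible if
\begin{equation}\label{reducible}
\hom(G,H)^2\leq\hom(G\times K_2,H)
\end{equation}
holds for every graph $G$. We write $\mathcal H$ for the class of these graphs.
\end{defn}

Zhao calls such graphs strongly GT; our terminology is that of Sernau \cite{Sernau}, who singled out the following problem.

\begin{qst}\label{mainQuestion}
Which graphs belong to $\mathcal H$?
\end{qst}

Several sources of members are known. Zhao \cite{Zhao11} showed that $H\in\mathcal H$ whenever a certain auxiliary graph on $V(H)^2$ is bipartite. Sernau \cite{Sernau} showed that this test misses some members. He also proved that $\mathcal H$ is closed under tensor products and under exponentiation by any graph, and that it contains every power with a bipartite exponent. Sah, Sawhney, Stoner and Zhao \cite{SSSZ} proved that members of $\mathcal H$ satisfy a sharp version of \eqref{GTbound} for irregular $G$ as well, and Lee, Oh and Seo \cite{LOS} studied \eqref{reducible} for antiferromagnetic targets.

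One might hope that a better test, together with a few more operations, would account for all of $\mathcal H$. Our first result rules this out.

\begin{thm}\label{mainThm}
There is no algorithm that decides whether a given graph is bipartite reducible.
\end{thm}

\begin{cor}\label{mainCor}
\begin{enumerate}
\item[(i)] The class $\mathcal H$ is not recursively enumerable. Hence the closure of a recursively enumerable subclass, under any recursively enumerable family of computable operations preserving $\mathcal H$, misses infinitely many members of $\mathcal H$.
\item[(ii)] For $H\notin\mathcal H$, the order of the smallest $G$ violating \eqref{reducible} is not bounded by any computable function of $|V(H)|$.
\item[(iii)] If ZFC is consistent, then some bipartite reducible graph cannot be proved to be so in ZFC.
\end{enumerate}
\end{cor}

Inequality \eqref{reducible} compares two targets, since it says that $\hom(G,H\times H)\leq\hom(G,H^{K_2})$ for all $G$. When two targets have \emph{equal} counts for all $G$, they are isomorphic by a theorem of Lov\'asz \cite{Lovasz}, and Sernau derives his identities for graph operations from this fact. Our second result shows that there is no effective counterpart for inequalities.

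\begin{thm}\label{orderThm}
There is no algorithm that decides, given graphs $A$ and $B$, whether $\hom(G,A)\leq\hom(G,B)$ for all graphs $G$. This remains true if $A$ and $B$ are required to be connected and bipartite, with the same degree sequence.
\end{thm}

Since $A$ and $B$ have the same order, Theorem \ref{orderThm} applies to homomorphism densities too. Criteria for inequalities of this kind between digraphs were studied by a Campo \cite{aCampo}.

The closest undecidability results we know of are of two kinds. Ioannidis and Ramakrishnan \cite{IR} and Hatami and Norine \cite{HN} treat linear inequalities in which the sources are fixed and the \emph{target} varies. Man\v{c}inska and Roberson \cite{MR} fix two targets, as we do, and show that it is undecidable whether their counts agree on all \emph{planar} sources. In Theorem \ref{orderThm} there is one term on each side and no restriction on the source.

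The lack of any restriction is the main difficulty, because we must control every graph $G$ and not only those that encode something. We build targets whose homomorphism counts are sums of terms, each the number of solutions to a linear system over $\F$. However $G$ is chosen, the terms for $A$ and $B$ can be compared using a single inequality between matrix ranks. That inequality fails precisely when an instance of the word problem for finite semigroups has a counterexample. When it does fail, we attach trees to $G$ to make one offending term outweigh all the others. The trees are what allow the argument to work for a bipartite source such as $G\times K_2$, which can always be folded onto an edge.

Three ingredients have precedents. Graphs built from linear equations go back to Cai, F\"urer and Immerman \cite{CFI}, and Roberson \cite{Roberson} compared their homomorphism counts term by term in a similar way. Expressing a word problem through rank conditions is a form of the von Staudt construction; see K\"uhne and Yashfe \cite{KY}. Repeating a gadget to force a color is a familiar device in approximate counting \cite{DGGJ}.

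Section \ref{frSection} collects the facts we use. Section \ref{linearSection} sets up the rank inequality and expresses ranks by homomorphism counts. In Section \ref{targetSection} we construct the two targets and prove Theorem \ref{orderThm}. Section \ref{reducibleSection} uses graph exponentiation to deduce Theorem \ref{mainThm} and Corollary \ref{mainCor}.

\section{Foundational Results}\label{frSection}

The tensor product $G\times A$ has vertex set $V(G)\times V(A)$, two pairs being adjacent when they are adjacent in both coordinates. The exponential graph $H^A$ has the maps $V(A)\to V(H)$ as its vertices, with $f$ adjacent to $f'$ if $f(u)f'(v)\in E(H)$ whenever $uv\in E(A)$. We write $\cup$ for disjoint union and $l_1$ for a single looped vertex. The following facts are standard; most are proved or recalled in \cite{Sernau}.

\begin{lem}\label{standard}
Let $G$, $H$ and $A$ be graphs.
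\begin{enumerate}
\item[(i)] $\hom(G,H\times A)=\hom(G,H)\hom(G,A)$.
\item[(ii)] $\hom(G,H^A)=\hom(G\times A,H)$.
\item[(iii)] $\hom(G,H)$ is multiplicative over the components of $G$. If $G$ is connected, it is additive over the components of $H$.
\item[(iv)] If $G$ is bipartite, then $G\times K_2$ consists of two copies of $G$. If $G$ is connected and not bipartite, then $G\times K_2$ is connected.
\end{enumerate}
\end{lem}

Our source of undecidability is the word problem for finite semigroups.

\begin{thm}[Gurevich \cite{Gurevich}; see also \cite{GL}]\label{gurevich}
No algorithm decides, given equations $u_1=v_1,\ldots,u_k=v_k$ and $u=v$ between words, whether every assignment of the letters in a finite semigroup that satisfies all of the equations $u_i=v_i$ also satisfies $u=v$.
\end{thm}

It is convenient to restate this for matrices. All matrices in this paper are over $\F$.

\begin{defn}
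A system consists of an integer $m\geq3$ and a set $R\subseteq\{1,\ldots,m\}^3$. A solution of the system is a tuple $S=(S_1,\ldots,S_m)$ of $n\times n$ matrices, for some $n\geq1$, such that
\[S_1=I,\qquad S_iS_j=S_k\ \text{ for all }(i,j,k)\in R,\qquad S_2\neq S_3.\]
\end{defn}

\begin{lem}\label{systems}
It is undecidable whether a system has a solution.
\end{lem}
\begin{proof}
Start with an instance of Theorem \ref{gurevich}. An identity can be adjoined to any semigroup, so we may work with finite monoids and reserve a letter $s_1$ for the identity. Introduce a new letter for every prefix of length at least two of each word, defined by an equation of the form $s_is_j=s_k$. Each equation $u_h=v_h$ can now be written as $s_1s_i=s_j$. In the same way, let new letters $s_2$ and $s_3$ stand for $u$ and $v$.

The implication fails exactly when these equations can be satisfied in a finite monoid with $s_1=1$ and $s_2\neq s_3$. The $n\times n$ matrices form a finite monoid, and every finite monoid embeds in one of these by its left regular representation. So the implication fails exactly when the resulting system has a solution.
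\end{proof}

We fix a system $(m,R)$ until the end of Section \ref{targetSection}.

\section{Ranks and Homomorphism Counts}\label{linearSection}

A \emph{pencil} is an $m$-tuple of matrices of a common size, not necessarily square and possibly empty. For pencils $L$ and $M$, put
\[\rho(L,M)=\rank\left(L_1\otimes M_1+\cdots+L_m\otimes M_m\right).\]
In what follows $M$ will be built into the target graph, while $L$ will come from the source graph.

\subsection{A Rank Inequality}

For a pencil $L$, define
\begin{align*}
\alpha(L)&=\rank\begin{pmatrix}L_1&\cdots&L_m\end{pmatrix}
+\rank\begin{pmatrix}L_1\\ \vdots\\ L_m\end{pmatrix}
+\sum_{(i,j,k)\in R}\rank\begin{pmatrix}L_1&L_j\\ L_i&L_k\end{pmatrix},\\
\beta(L)&=(2+|R|)\rank L_1,\\
\gamma(L)&=\beta(L)+\rank(L_2+L_3).
\end{align*}

\begin{lem}\label{pencils}
From the system one can compute an integer $t\geq1$ and pencils $M^\alpha,M^\beta,M^\gamma$ of $t\times t$ matrices such that, for all $L$,
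\[\alpha(L)=\rho(L,M^\alpha),\qquad\beta(L)=\rho(L,M^\beta),\qquad\gamma(L)=\rho(L,M^\gamma).\]
\end{lem}
\begin{proof}
Each rank above is that of a block matrix whose blocks are sums of the $L_i$. Up to the order of its rows and columns, such a matrix is $\sum_iL_i\otimes M_i$, where $M_i$ marks the blocks in which $L_i$ occurs. Taking direct sums of pencils $M$ adds the ranks. Appending zero rows or columns to all the $M_i$ changes no rank, so the three pencils can be given a common square size.
\end{proof}

\begin{lem}\label{rankInequality}
If the system has no solution, then every pencil $L$ satisfies
\begin{equation}\label{rankIneq}
2\cdot2^{-\alpha(L)}\leq2^{-\beta(L)}+2^{-\gamma(L)}.
\end{equation}
If $S$ is a solution, then \eqref{rankIneq} fails for $L=S$.
\end{lem}
\begin{proof}
Each of the $2+|R|$ matrices in the definition of $\alpha$ contains $L_1$ as a submatrix, so $\alpha\geq\beta$. Also $\gamma\geq\beta$. If $\alpha>\beta$, then the left side of \eqref{rankIneq} is at most $2^{-\beta}$, and if $\alpha=\beta=\gamma$, the two sides are equal. Thus \eqref{rankIneq} fails exactly when $\alpha=\beta<\gamma$.

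Suppose that this happens. Then all $2+|R|$ matrices have rank $n=\rank L_1$. From the first two, the column space and row space of each $L_i$ are contained in those of $L_1$. Choose invertible $P$ and $Q$ with $PL_1Q=I_n\oplus0$. Then $PL_iQ=S_i\oplus0$ for some $n\times n$ matrices $S_i$, with $S_1=I$. Block elimination gives
\begin{equation}\label{schur}
\rank\begin{pmatrix}I&S_j\\ S_i&S_k\end{pmatrix}=n+\rank(S_k-S_iS_j),
\end{equation}
so $S_iS_j=S_k$ for all $(i,j,k)\in R$. Finally, $\gamma>\beta$ says that $S_2\neq S_3$. So $S$ is a solution.

Conversely, \eqref{schur} shows that any solution has $\alpha=\beta<\gamma$.
\end{proof}

\subsection{Graphs That Measure Rank}

Let $\Sigma$ be the star with center $r$ and leaves $0,1,\ldots,m,\infty$. We call its vertices \emph{types}.

\begin{defn}
Let $M$ be a pencil of $t\times t$ matrices, and put $M_0=0$ and $V=\F^t$. The graph $\Gamma(M)$ has a vertex of type $r$ for each pair $(y,z)\in V^2$, and a copy of $V$ for each leaf type. The vertex $(y,z)$ is adjacent to the vertex $y+M_iz$ of type $i$ for $0\leq i\leq m$, and to the vertex $z$ of type $\infty$. There are no other edges.
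\end{defn}

Whatever $M$ is, a vertex of type $r$ has exactly one neighbor of each leaf type, and a vertex of a leaf type has exactly $2^t$ neighbors. This uniformity will be important in Section \ref{targetSection}.

Given a homomorphism $\phi:Y\to\Sigma$, a \emph{lift} of $\phi$ is a homomorphism $Y\to\Gamma(M)$ that sends each $v$ to a vertex of type $\phi(v)$. We also refer to $\phi(v)$ as the type of $v$.

\begin{lem}\label{counting}
For every graph $Y$ and homomorphism $\phi:Y\to\Sigma$, there are an integer $k$ and a pencil $L$ such that, for every pencil $M$ of $t\times t$ matrices, $\phi$ has exactly $2^{tk-\rho(L,M)}$ lifts to $\Gamma(M)$.
\end{lem}
\begin{proof}
Let $U=\phi^{-1}(r)$. An isolated vertex outside $U$ contributes a factor of $2^t$. The image of any other vertex outside $U$ is determined by the image of any one of its neighbors. So, up to a power of $2^t$ that does not depend on $M$, we are counting the families $(y_u,z_u)_{u\in U}$ such that
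\begin{align*}
z_u&=z_{u'}&&\text{if $u,u'$ have a common neighbor of type $\infty$},\\
y_u+y_{u'}&=M_i(z_u+z_{u'})&&\text{if $u,u'$ have a common neighbor of type $i\neq\infty$}.
\end{align*}
Regard $y$ and $z$ as elements of $\F^U\otimes V$. The two groups of equations have the form
\[(E\otimes I)z=0,\qquad(D\otimes I)y=\sum_{i=1}^m(D_i\otimes M_i)z,\]
where the matrices $E$, $D$ and $D_i$ depend only on $Y$ and $\phi$.

Let the columns of $K$ be a basis of $\ker E$. Each solution of the first group is $z=(K\otimes I)\zeta$ for a unique $\zeta$. Choose a matrix $P$ whose kernel is the column space of $D$. Then the kernel of $P\otimes I$ is the column space of $D\otimes I$, so the second group can be solved for $y$ if and only if
\[\sum_{i=1}^m(PD_iK\otimes M_i)\zeta=0.\]
In that case it has $2^{t\dim\ker D}$ solutions. With $L_i=PD_iK$, the number of admissible $\zeta$ is $2^{t\dim\ker E-\rho(L,M)}$, and the lemma follows.
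\end{proof}

We also need to know that a solution of the system can play the role of $L$.

\begin{lem}\label{realizing}
Let $S$ be a solution consisting of $n\times n$ matrices. There are a connected graph $Y$ and a homomorphism $\phi:Y\to\Sigma$ that has exactly $2^{t(2n+1)-\rho(S,M)}$ lifts to $\Gamma(M)$, for every pencil $M$ of $t\times t$ matrices.
\end{lem}
\begin{proof}
Begin with vertices $x_0,x_1,\ldots,x_n$ of type $\infty$. For each row index $e$, list the pairs $(i,v)$ with $(S_i)_{ev}=1$ as $(i_1,v_1),\ldots,(i_s,v_s)$. The list contains $(1,e)$, so it is not empty. Add a cycle on $4s$ new vertices
\[u_1,w_1,u_1',w_1',\ \ldots,\ u_s,w_s,u_s',w_s',\]
in this order. Give $u_h$ and $u_h'$ type $r$, give $w_h$ type $i_h$, and give $w_h'$ type $0$. Join $u_h$ to $x_0$ and $u_h'$ to $x_{v_h}$. The cycle for row $e$ has neighbors $x_0$ and $x_e$, so the resulting graph $Y$ is connected.

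To specify a lift, first choose the images $\zeta_0,\ldots,\zeta_n\in V$ of $x_0,\ldots,x_n$. These determine all the $z$-coordinates. As we go around the cycle for row $e$, the $y$-coordinate changes by $M_{i_h}(\zeta_{v_h}+\zeta_0)$ across $w_h$, and is unchanged across $w_h'$. So this cycle has $2^t$ lifts if
\[\sum_{i=1}^m\sum_{v=1}^n(S_i)_{ev}\,M_i(\zeta_v+\zeta_0)=0,\]
and none otherwise. For each of the $2^t$ values of $\zeta_0$, these $n$ conditions have $2^{tn-\rho(S,M)}$ common solutions. Each solution extends over the $n$ cycles in $2^{tn}$ ways.
\end{proof}

\section{Comparing Two Targets}\label{targetSection}

We now construct graphs $A$ and $B$ that correspond to the two sides of \eqref{rankIneq}. They are obtained by making the same additions to
\[A_0=\Gamma(M^\alpha)\cup\Gamma(M^\alpha)\qquad\text{and}\qquad B_0=\Gamma(M^\beta)\cup\Gamma(M^\gamma).\]

First add one looped vertex of a new type $o$, adjacent to every vertex of type $r$. Call the $m+4$ types $r,0,\ldots,m,\infty,o$ the \emph{main} types. Put $\ell=m+5$, and fix a bijection $\nu$ from the main types to $\{2,\ldots,\ell\}$.

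Next let $N$ be a positive integer, to be chosen shortly. For each main type $c$, add
\[N^{\ell^2-\nu(c)^2}\text{ vertices of type }p_c\qquad\text{and}\qquad N^{4\ell^2+2\nu(c)}\text{ vertices of type }q_c.\]
Join every vertex of type $p_c$ to every vertex of type $c$ and to every vertex of type $q_c$. This completes the construction.

Both $A$ and $B$ are connected and have a loop. Recording types gives a homomorphism from each of them to the graph $F$ consisting of $\Sigma$, the edge $ro$, a loop at $o$, and the edges $cp_c$ and $p_cq_c$. Over each edge of $F$ outside $\Sigma$, all possible edges are present. Therefore the number of neighbors of one type that a vertex of another (or the same) type has depends only on the two types, and is the same in $A$ as in $B$. The number of vertices of each type is also the same.

\subsection{Forcing a Type}

Let $T_j$ be the star with $j+1$ leaves, rooted at one of its leaves. The number of homomorphisms from $T_j$ to $A$ or $B$ that send the root to a given vertex $x$ is
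\[\sum_{x'\in N(x)}|N(x')|^j,\]
where $N(x)$ denotes the set of neighbors of $x$. By the preceding paragraph this depends only on the type $c$ of $x$, and is the same for both graphs. Call it $h_j(c)$.

\begin{lem}\label{forcing}
If $N$ is sufficiently large, then $h_{\nu(c)}(c)>h_{\nu(c)}(c')$ for every main type $c$ and every type $c'\neq c$.
\end{lem}
\begin{proof}
Put $j=\nu(c)$, let $b$ be any main type, and let $N\to\infty$. Vertices of type $p_b$ have $(1+o(1))N^{4\ell^2+2\nu(b)}$ neighbors, while vertices of type $b$ or $q_b$ have $O(N^{\ell^2})$. A vertex of type $b$ has $O(1)$ neighbors of main type, so $h_j(b)=(1+o(1))N^{e(b)}$, where
\begin{align*}
e(b)&=\ell^2-\nu(b)^2+j\left(4\ell^2+2\nu(b)\right)\\
&=(4j+1)\ell^2+j^2-(\nu(b)-j)^2.
\end{align*}
Among the main types, this exponent is largest exactly when $b=c$.

The neighborhood of a vertex of type $q_b$ is properly contained in that of a vertex of type $b$, so $h_j(q_b)<h_j(b)$. Lastly, $h_j(p_b)=O(N^{4\ell^2+2\ell+j\ell^2})$, and since $j\geq2$ this exponent is less than $(4j+1)\ell^2<e(c)$.
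\end{proof}

We take $N$ to be the least value for which the conclusion of Lemma \ref{forcing} holds. It can be found by trying $N=1,2,\ldots$ in turn, so $A$ and $B$ are computable from the system.

\subsection{The Comparison}

\begin{thm}\label{comparison}
If the system has no solution, then $\hom(X,A)\leq\hom(X,B)$ for every graph $X$. If it has a solution, then there is a connected, loopless, non-bipartite graph $G$ such that
\[\hom(G\times K_2,A)>\hom(G\times K_2,B).\]
\end{thm}
\begin{proof}
For a homomorphism $\psi:X\to F$, let $\lambda_A(\psi)$ be the number of homomorphisms $X\to A$ that send each $x$ to a vertex of type $\psi(x)$. Define $\lambda_B(\psi)$ similarly. Summing over $\psi$ gives $\hom(X,A)$ and $\hom(X,B)$.

Let $Y$ range over the components of the subgraph of $X$ induced by $\psi^{-1}(V(\Sigma))$. Only the edges inside these components constrain a lift of $\psi$. Each $Y$ is lifted independently into one of the two parts of $A_0$ or $B_0$, and every remaining vertex may go to any vertex of its type. Lemmas \ref{pencils} and \ref{counting} give integers $k_Y$ and pencils $L_Y$ with
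\begin{equation}\label{terms}
\begin{aligned}
\lambda_A(\psi)&=w(\psi)\prod_Y2^{tk_Y}\cdot2\cdot2^{-\alpha(L_Y)},\\
\lambda_B(\psi)&=w(\psi)\prod_Y2^{tk_Y}\left(2^{-\beta(L_Y)}+2^{-\gamma(L_Y)}\right),
\end{aligned}
\end{equation}
where $w(\psi)>0$ counts the choices for the remaining vertices. If the system has no solution, Lemma \ref{rankInequality} gives $\lambda_A(\psi)\leq\lambda_B(\psi)$ for every $\psi$. This proves the first statement.

Now let $S$ be a solution, and take $Y$ and $\phi$ from Lemma \ref{realizing}. Form $G_0$ from $Y$ by adding a triangle and joining one of its vertices to a vertex of type $r$. Then $G_0$ is connected, loopless and not bipartite. Extend $\phi$ to a homomorphism $G_0\to F$ by giving the triangle type $o$.

Put $X_0=G_0\times K_2$, and let $\psi_0:X_0\to F$ be the projection to $G_0$ followed by $\phi$. The graph $Y$ maps to a star, so it is bipartite. The part of $X_0$ lying over $\Sigma$ is therefore two copies of $Y$, each mapped by $\phi$. By Lemma \ref{realizing} we may take $L_Y=S$ for both copies in \eqref{terms}, and Lemma \ref{rankInequality} then gives
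\begin{equation}\label{goodTerm}
\lambda_A(\psi_0)>\lambda_B(\psi_0).
\end{equation}

It remains to make this term dominate. Form $G_s$ from $G_0$ by attaching $s$ copies of $T_{\nu(\phi(v))}$, by their roots, at every vertex $v$. Since trees are bipartite, $G_s\times K_2$ is $X_0$ with $s$ copies of $T_{\nu(\psi_0(x))}$ attached at every vertex $x$. The number of ways to extend a homomorphism of $X_0$ over these trees depends only on the types it uses, and is the same for $A$ and $B$. Hence
\[\hom(G_s\times K_2,A)-\hom(G_s\times K_2,B)=\sum_{\psi:X_0\to F}\left(\lambda_A(\psi)-\lambda_B(\psi)\right)\eta(\psi)^s,\]
where
\[\eta(\psi)=\prod_{x\in V(X_0)}h_{\nu(\psi_0(x))}(\psi(x))>0.\]
By Lemma \ref{forcing}, $\eta(\psi_0)>\eta(\psi)$ for all $\psi\neq\psi_0$. The sum is finite and its coefficients do not depend on $s$. So by \eqref{goodTerm} it is positive for large $s$, and we take $G=G_s$.
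\end{proof}

\begin{proof}[Proof of Theorem \ref{orderThm}]
The graphs $A\times K_2$ and $B\times K_2$ are bipartite, they have the same degree sequence, and they are connected by Lemma \ref{standard}(iv). Passing to them from $A$ and $B$ multiplies the number of homomorphisms from $X$ by $\hom(X,K_2)$, which is positive for $X=G\times K_2$. By Theorem \ref{comparison}, the inequality $\hom(X,A\times K_2)\leq\hom(X,B\times K_2)$ holds for all $X$ if and only if the system has no solution. This is undecidable by Lemma \ref{systems}.
\end{proof}

\section{Exponential Graphs and Bipartite Reducibility}\label{reducibleSection}

Sernau \cite{Sernau} showed that $A^{K_2}$ always satisfies \eqref{reducible} with equality. Adding a separate looped vertex upsets this balance in one direction, and adding a bipartite graph upsets it in the other. The next lemma measures both effects exactly.

\begin{lem}\label{balance}
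For any graphs $A$ and $B$, let
\[H=A^{K_2}\cup l_1\cup(B\times K_2).\]
If $G$ is connected and not bipartite, then
\[\hom(G\times K_2,H)-\hom(G,H)^2=2\left(\hom(G\times K_2,B)-\hom(G\times K_2,A)\right).\]
\end{lem}
\begin{proof}
Write $X=G\times K_2$, $a=\hom(X,A)$ and $b=\hom(X,B)$. We use Lemma \ref{standard} throughout. The graph $G$ has $a$ homomorphisms to $A^{K_2}$, one to $l_1$, and none to the bipartite graph $B\times K_2$. So $\hom(G,H)=a+1$.

The graph $X$ is connected and bipartite. Thus
\[\hom(X,A^{K_2})=\hom(X\times K_2,A)=a^2\qquad\text{and}\qquad\hom(X,B\times K_2)=2b,\]
which gives $\hom(X,H)=a^2+1+2b$. Subtracting $(a+1)^2$ leaves $2(b-a)$.
\end{proof}

\begin{thm*}[Restatement of Theorem \ref{mainThm}]
There is no algorithm that decides whether a given graph is bipartite reducible.
\end{thm*}
\begin{proof}
Given a system, compute $A$ and $B$ as in Section \ref{targetSection}, and then $H$ as in Lemma \ref{balance}. Both sides of \eqref{reducible} are multiplicative over the components of $G$, and they are equal when $G$ is bipartite. So only connected non-bipartite $G$ need to be considered.

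If the system has no solution, Theorem \ref{comparison} and Lemma \ref{balance} show that every such $G$ satisfies \eqref{reducible}. If it has a solution, they provide a loopless $G$ that violates \eqref{reducible}. Hence $H\in\mathcal H$ if and only if the system has no solution, and Lemma \ref{systems} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mainCor}]
The complement of $\mathcal H$ is recursively enumerable, since we can search for a violating $G$. If $\mathcal H$ were recursively enumerable too, it would be decidable. A closure of the kind described in (i) is a recursively enumerable subclass of $\mathcal H$, and it stays so when finitely many members are added. This proves (i). A computable bound in (ii) would reduce membership to a finite search.

For (iii), ZFC can verify any particular violation of \eqref{reducible}. So if it is consistent, the graphs that it proves to be bipartite reducible form a recursively enumerable subclass of $\mathcal H$, which is proper by (i).
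\end{proof}

The proof shows that it makes no difference whether $G$ is allowed to have loops in \eqref{reducible}. Exchanging $A$ and $B$ in Lemma \ref{balance} also shows that it is undecidable whether $H$ satisfies the reverse of \eqref{reducible} for all $G$.

Two restricted forms of Question \ref{mainQuestion} are not settled by our argument. The graph $H$ in Lemma \ref{balance} is disconnected, and we do not know whether bipartite reducibility is decidable for connected targets. Also, the violating graphs $G_s$ are irregular, so the proof does not address the version of \eqref{reducible} in which $G$ is required to be regular.

\begin{thebibliography}{99}
\bibitem{aCampo} F. a Campo, Criteria for the less-equal-relation between partial Lov\'asz-vectors of digraphs, preprint, 2020.
\bibitem{CFI} J.-Y. Cai, M. F\"urer and N. Immerman, An optimal lower bound on the number of variables for graph identification, \emph{Combinatorica} 12 (1992), 389--410.
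\bibitem{DGGJ} M. Dyer, L. A. Goldberg, C. Greenhill and M. Jerrum, The relative complexity of approximate counting problems, \emph{Algorithmica} 38 (2004), 471--500.
\bibitem{GT} D. Galvin and P. Tetali, On weighted graph homomorphisms, \emph{DIMACS Ser. Discrete Math. Theoret. Comput. Sci.} 63 (2004), 97--104.
\bibitem{Gurevich} Yu. Gurevich, The word problem for certain classes of semigroups, \emph{Algebra i Logika} 5 (1966), no. 5, 25--35.
\bibitem{GL} Yu. Gurevich and H. R. Lewis, The word problem for cancellation semigroups with zero, \emph{J. Symbolic Logic} 49 (1984), 184--191.
\bibitem{HN} H. Hatami and S. Norine, Undecidability of linear inequalities in graph homomorphism densities, \emph{J. Amer. Math. Soc.} 24 (2011), 547--565.
\bibitem{IR} Y. E. Ioannidis and R. Ramakrishnan, Containment of conjunctive queries: beyond relations as sets, \emph{ACM Trans. Database Syst.} 20 (1995), 288--324.
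\bibitem{Kahn} J. Kahn, An entropy approach to the hard-core model on bipartite graphs, \emph{Combin. Probab. Comput.} 10 (2001), 219--237.
\bibitem{KY} L. K\"uhne and G. Yashfe, Representability of matroids by $c$-arrangements is undecidable, \emph{Israel J. Math.} 252 (2022), 95--147.
\bibitem{LOS} J. Lee, J. Oh and J. Seo, Counting homomorphisms in antiferromagnetic graphs via Lorentzian polynomials, preprint, 2025.
\bibitem{Lovasz} L. Lov\'asz, Operations with structures, \emph{Acta Math. Acad. Sci. Hungar.} 18 (1967), 321--328.
\bibitem{MR} L. Man\v{c}inska and D. E. Roberson, Quantum isomorphism is equivalent to equality of homomorphism counts from planar graphs, \emph{Proc. FOCS 2020}, 661--672.
\bibitem{Roberson} D. E. Roberson, Oddomorphisms and homomorphism indistinguishability over graphs of bounded degree, arXiv:2206.10321.
\bibitem{SSSZ} A. Sah, M. Sawhney, D. Stoner and Y. Zhao, A reverse Sidorenko inequality, \emph{Invent. Math.} 221 (2020), 665--711.
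\bibitem{Sernau} L. Sernau, Graph operations and upper bounds on graph homomorphism counts, \emph{J. Graph Theory} 87 (2018), 149--163; arXiv:1510.01833.
\bibitem{Zhao10} Y. Zhao, The number of independent sets in a regular graph, \emph{Combin. Probab. Comput.} 19 (2010), 315--320.
\bibitem{Zhao11} Y. Zhao, The bipartite swapping trick on graph homomorphisms, \emph{SIAM J. Discrete Math.} 25 (2011), 660--680.
\end{thebibliography}
\end{document}
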